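\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Cscr{\mathscr{C}}
\newcommand\B{\mathbb{B}}
\newcommand\CC{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\II{\mathrm{II}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title[Domains without parabolic minimal submanifolds: a short proof]
{A short proof of Forstneri\v c's theorem on \\ domains without parabolic minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forstneri\v c proved that an $m$-convex domain in $\R^n$ contains no parabolic
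minimal submanifold of dimension at least $m$, provided that its boundary has positive
reach and is not $m$-flat near infinity. We give a short, self-contained proof.
It makes no use of positive reach, and it shows that a $2$-convex domain with
$\Cscr^2$ boundary which contains a parabolic minimal surface is a union of
parallel $2$-planes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a halfspace theorem in which the minimal submanifold need be
neither proper nor complete. The classical result of this kind, due to Hoffman and Meeks
\cite{HM}, is that two disjoint properly immersed minimal surfaces in $\R^3$ are
parallel planes. Bessa, Jorge, and Pessoa \cite{BJP} obtained a version in which one
surface is parabolic and the other is complete with bounded curvature.
Forstneri\v c \cite[Theorem 2.1]{F} replaced the second surface by the boundary of an
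$m$-convex domain in $\R^n$; his result is Theorem \ref{th:main} below.

The proof in \cite{F} constructs a bounded $m$-plurisubharmonic defining function.
It uses the regularity of the signed distance in a uniform tubular neighbourhood of
the boundary, the formula for the curvatures of parallel hypersurfaces, and
uniform bounds for these curvatures. The distance is then convexified and truncated,
and its level sets are examined.

We prove the theorem without any of these steps. First, parabolic minimal submanifolds
of $\R^n$ of dimension greater than two do not exist, so only surfaces matter
(Lemma \ref{lem:dim}). Second, the square root of the boundary distance is superharmonic
on every minimal surface in a $2$-convex domain. We see this by computing the Laplacian of an
explicit function at a single point (Proposition \ref{prop:main}). Third, a parabolic
minimal surface therefore stays at constant distance from the boundary, and so it can be
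translated throughout the domain. This forces every boundary point to be $2$-flat.

The closest precedent for the second step is due to Colding and Minicozzi
\cite[Corollary 0.5]{CM}. They showed that the $k$-th root of the distance to a proper
minimal hypersurface in $\R^{k+1}$ is superharmonic, in the viscosity sense, on any
minimal hypersurface disjoint from it. Proposition \ref{prop:main} extends the case
$k=2$ to $2$-convex boundaries, any codimension, and branched surfaces. Their proof
starts from the Hessian of the distance function, optimises over the principal curvatures,
and treats the nonsmooth points separately. We instead move both endpoints of a shortest
segment, in the manner of Frankel \cite{Frankel}; such two-point methods are mentioned in
\cite{CM} as an alternative. The use of upper support functions goes back to
Calabi \cite{Calabi}.

Earlier, Harvey and Lawson \cite[Proposition 3.15]{HL} studied the logarithm of the
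distance near an $m$-convex boundary. Gama, Lira, Mari, and de Medeiros
\cite[Sect.\ 1]{GLMM} showed in a general Riemannian setting, under an additional lower
bound on the boundary curvatures, that a parabolic minimal submanifold lies at
constant distance from the boundary. Our first step is a classical computation; for
complete submanifolds its conclusion is in Markvorsen and Palmer \cite{MP}.
The idea of using translations is taken from \cite{F}, where they serve to push the
submanifold away from the boundary.

Section \ref{sec:main} contains the statements and Section \ref{sec:proof} the
whole proof. In Section \ref{sec:weakhyp} we record a consequence for weakly
hyperbolic domains.

\section{Ruling out parabolic minimal submanifolds}\label{sec:main}

A connected Riemannian manifold without boundary is {\em parabolic} if it carries no
nonconstant negative subharmonic function or, equivalently, no nonconstant positive
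superharmonic function. As usual, these functions need not be smooth.
Immersed submanifolds are given the induced metric. In dimension two the notion is
conformally invariant, and a minimal immersion is a {\em conformal harmonic map}:
in isothermal coordinates $z=(x,y)$ it satisfies
\begin{equation}\label{eq:CH}
	f_x\cdot f_y=0,\qquad |f_x|=|f_y|,\qquad \Delta f=0.
\end{equation}
A general conformal harmonic map may also have branch points, where $df=0$.

By a domain we mean a nonempty connected open set $\Omega\subsetneq\R^n$. If its boundary
$M=b\Omega$ is of class $\Cscr^2$, we write $\nu_1\le\cdots\le\nu_{n-1}$ for the
principal curvatures of $M$ with respect to the inner normal, so they are positive for a ball.
The domain is {\em $m$-convex} if $\nu_1+\cdots+\nu_m\ge0$ on $M$. The points of $M$ at which
$\nu_1=\cdots=\nu_m=0$ are called {\em $m$-flat}.

\begin{theorem}[Forstneri\v c {\cite[Theorem 2.1]{F}}]\label{th:main}
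Let $\Omega\subset\R^n$ be an $m$-convex domain with $\Cscr^2$ boundary $M$,
where $2\le m<n$. Suppose that
\begin{enumerate}[\rm (i)]
\item the interior, relative to $M$, of the set of $m$-flat points is bounded, and
\item $M$ has positive reach: for some $\epsilon>0$, each point at distance less than
$\epsilon$ from $M$ has exactly one nearest point in $M$.
\end{enumerate}
Then no immersed minimal submanifold of $\Omega$ of dimension $\ge m$ is parabolic.
If $m=2$, then all conformal harmonic maps from parabolic conformal surfaces
to $\Omega$ are constant.
\end{theorem}

Our proof does not use (ii), and it yields the following more precise statement.

\begin{theorem}\label{th:cylinder}
Let $\Omega\subset\R^n$, $n\ge3$, be a $2$-convex domain with $\Cscr^2$ boundary $M$.
Suppose that some parabolic conformal surface admits a nonconstant conformal harmonic
map to $\Omega$. Then there is a $2$-dimensional linear subspace $\Lambda\subset\R^n$
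with $M+\Lambda=M$ and $\Omega+\Lambda=\Omega$, and every point of $M$ is $2$-flat.
\end{theorem}

For $n=3$ this says that $\Omega$ is a halfspace or a slab. For complete minimal surfaces
of finite total curvature, that conclusion is due to Alarc\'on, Drinovec Drnov\v sek,
Forstneri\v c, and L\'opez \cite[Theorem 1.16]{ADFL}.

A connected properly embedded minimal surface divides $\R^3$ into two $2$-convex
domains. Applying Theorem \ref{th:cylinder} to each of them gives the following.

\begin{corollary}\label{cor:R3}
Let $M\subset\R^3$ be a connected properly embedded minimal surface other than a plane.
Then every conformal harmonic map from a parabolic conformal surface to
$\R^3\setminus M$ is constant.
\end{corollary}

This removes the curvature bound from \cite[Corollary 2.3]{F} and answers
\cite[Problem 2.5]{F} in the negative. For immersions, the inequality behind this
corollary is the one of Colding and Minicozzi \cite{CM}.

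\section{Proof of Theorems \ref{th:main} and \ref{th:cylinder}}\label{sec:proof}

We shall twice use the chain rule for a positive $\Cscr^2$ function $w$:
\begin{equation}\label{eq:chain}
	\Delta (w^\alpha)=\alpha w^{\alpha-1}
	\Bigl(\Delta w-(1-\alpha)\frac{|\nabla w|^2}{w}\Bigr).
\end{equation}

\begin{lemma}\label{lem:dim}
An immersed minimal submanifold $f:R\to\R^n$ of dimension $k\ge3$, complete or not,
is never parabolic.
\end{lemma}

\begin{proof}
Put $w=1+|f|^2$. Since $f$ is isometric and harmonic, $\Delta w=2k\ge6$ and
$|\nabla w|^2\le 4|f|^2<4w$. By \eqref{eq:chain}, $\Delta(w^{-1/2})<0$.
Thus $w^{-1/2}$ is positive, superharmonic, and nonconstant.
\end{proof}

Now let $\Omega\subset\R^n$, $n\ge 3$, be a $2$-convex domain with $\Cscr^2$ boundary $M$,
and set $\delta=\dist(\,\cdot\,,M)$. Let $N$ be the inner unit normal of $M$ and
$\II(u,v)=-dN(u)\cdot v$ its second fundamental form. The eigenvalues of $\II$ are
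the $\nu_j$, so
\begin{equation}\label{eq:2convex}
	\II(u,u)+\II(v,v)\ge\nu_1+\nu_2\ge 0
	\quad\text{for all orthonormal } u,v\in T_pM,\ p\in M.
\end{equation}

\begin{proposition}\label{prop:main}
For every conformal harmonic map $f:R\to\Omega$ from a conformal surface,
the function $\rho=\sqrt{\delta\circ f}$ is superharmonic on $R$.
\end{proposition}

\begin{proof}
We claim that near each point $z_0\in R$ there is a $\Cscr^2$ function $\varphi$ with
\begin{equation}\label{eq:support}
	\varphi\ge\rho,\qquad \varphi(z_0)=\rho(z_0),\qquad \Delta\varphi(z_0)\le0.
\end{equation}
The last condition does not depend on the choice of isothermal coordinates.

Let $p\in M$ be any nearest point to $f(z_0)$. Then $f(z_0)=p+rN$, where $r>0$ and $N=N(p)$.
Take isothermal coordinates $(x,y)$ centred at $z_0$, rotated so that
$f_x(z_0)\cdot N=0$. By \eqref{eq:CH} there are orthonormal vectors $u,v\in T_pM$ and
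numbers $a\ge b\ge0$ and $c$ such that
\[
	f_x(z_0)=au,\qquad f_y(z_0)=bv+cN,\qquad a^2=b^2+c^2.
\]
(At a branch point $a=b=c=0$.) Write $M$ near $p$ as a graph over $p+T_pM$, and let
$g(x,y)\in M$ be the point of this graph over $p+\frac{a+b}{2}(xu+yv)$. Put
\[
	F=f-g,\qquad w=|F|^2,\qquad \varphi=w^{1/4}.
\]
Since $g$ takes values in $M$ and $g(z_0)=p$, the first two conditions in
\eqref{eq:support} hold. At $z_0$ we have
\[
	F=rN,\qquad F_x=\tfrac{a-b}{2}\,u,\qquad F_y=-\tfrac{a-b}{2}\,v+cN,
\]
and, by $\Delta f=0$ and \eqref{eq:2convex},
\[
	F\cdot\Delta F=-rN\cdot\Delta g
	=-r\bigl(\tfrac{a+b}{2}\bigr)^2\bigl(\II(u,u)+\II(v,v)\bigr)\le0.
\]
Hence $w=r^2$ and $\nabla w=(0,2rc)$ at this point. As $(a-b)^2\le a^2-b^2=c^2$, we get
\[
	\Delta w=2|F_x|^2+2|F_y|^2+2F\cdot\Delta F
	\le (a-b)^2+2c^2\le 3c^2=\frac34\,\frac{|\nabla w|^2}{w}.
\]
By \eqref{eq:chain} with $\alpha=1/4$, this says that $\Delta\varphi(z_0)\le0$,
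and the claim is proved.

Now let $h$ be continuous on a closed coordinate disc $D$ and harmonic inside it, with
$h\le\rho$ on $bD$. If $h>\rho$ somewhere in $D$, then for small $\eta>0$ the continuous function
$\rho-h-\eta|z|^2$ attains its minimum over $D$ at an interior point $z_0$.
With $\varphi$ as in \eqref{eq:support}, the function $\varphi-h-\eta|z|^2$ also has
a local minimum at $z_0$. This is impossible, since its Laplacian there is at most $-4\eta$.
So $h\le\rho$ on $D$, and $\rho$ is superharmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cylinder}]
Let $f:R\to\Omega$ be a nonconstant conformal harmonic map with $R$ parabolic.
Fix $z_0\in R$ with $df_{z_0}\ne0$. By conformality, the image $\Lambda$ of $df_{z_0}$
is a $2$-plane. For $q\in\R^n$ let $f^q=f-f(z_0)+q$ be the translate of $f$ which sends
$z_0$ to $q$, and put
\[
	A=\{q\in\Omega: f^q(R)\subset\Omega\}.
\]
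This set contains $f(z_0)$. If $q\in A$, then the positive function
$\sqrt{\delta\circ f^q}$ is superharmonic by Proposition \ref{prop:main}, and hence constant.
That is,
\begin{equation}\label{eq:const}
	\delta(f^q(z))=\delta(q)\quad\text{for all } z\in R.
\end{equation}
So $f^q(R)$ remains in $\Omega$ under any translation of length less than $\delta(q)$, which
means that $A$ contains the open ball $\B(q,\delta(q))$. Thus $A$ is open.
It is also closed in $\Omega$: if $q_j\in A$ and $q_j\to q\in\Omega$, then
$q\in\B(q_j,\delta(q_j))$ for large $j$. Therefore $A=\Omega$.

Letting $q$ tend to any point $p\in M$ in \eqref{eq:const}, we obtain $f^p(R)\subset M$.
Since $f^p(z_0)=p$, it follows that
\[
	\Lambda\subset T_pM\quad\text{for every } p\in M.
\]
Each constant vector field $v\in\Lambda$ is thus tangent to the closed hypersurface $M$, so
a line parallel to $v$ either lies in $M$ or misses $M$.
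This gives $M+\Lambda=M$ and $\Omega+\Lambda=\Omega$.
Differentiating the identity $N\cdot v=0$ along $M$ shows that $\Lambda$ lies in the
kernel of $\II$. At every point, then, at least two principal curvatures vanish,
so $\nu_1\le\nu_2\le0$. As $\nu_1+\nu_2\ge0$, we conclude that $\nu_1=\nu_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:dim} excludes parabolic minimal submanifolds of dimension $\ge3$.
It remains to exclude, for $m=2$, a nonconstant conformal harmonic map from a parabolic
surface to $\Omega$. If there were one, then by Theorem \ref{th:cylinder} the boundary $M$
would be unbounded and all its points would be $2$-flat, contrary to (i).
\end{proof}

\begin{remark}
When $n>3$, a single surface of $2$-flat points has empty interior in a hypersurface,
so it does not by itself contradict (i). This is why we move the surface to every
boundary point. Note also that, by Lemma \ref{lem:dim}, the halfspace examples
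mentioned after \cite[Theorem 2.1]{F} exist only in dimension two.
\end{remark}

\section{Weak hyperbolicity of $2$-convex domains}\label{sec:weakhyp}

Following \cite[Definition 4.1]{F}, call a domain {\em weakly hyperbolic} if it admits no
nonconstant conformal harmonic map from $\CC$. For convex domains, the
equivalences below are part of \cite[Proposition 4.4]{F}.

\begin{proposition}
Let $\Omega\subset\R^n$, $n\ge3$, be a $2$-convex domain with $\Cscr^2$ boundary.
Each of the following conditions implies the other two.
\begin{enumerate}[\rm (a)]
\item $\Omega$ is weakly hyperbolic.
\item No affine $2$-plane lies in $\Omega$.
\item All conformal harmonic maps from parabolic surfaces to $\Omega$ are constant.
\end{enumerate}
They hold as soon as one point of $b\Omega$ is not $2$-flat.
\end{proposition}

\begin{proof}
Since $\CC$ is parabolic, (c) implies (a), and (a) clearly implies (b).
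Theorem \ref{th:cylinder} shows that (b) implies (c), and it also gives the last assertion.
\end{proof}

\end{document}
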